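\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\env}{\widetilde{\Omega}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tree matrices and the Taylor--Taylor expansion]{Tree Matrices and the Taylor--Taylor Expansion of Free Noncommutative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

This note gives a short proof of the central theorem of the monograph \cite{KVV} by Kaliuzhnyi-Verbovetskyi and Vinnikov. The theorem says that a free noncommutative (nc) function has a Taylor expansion with multilinear coefficients about every matrix in its domain, and that the expansion converges as soon as the function is locally bounded. We keep the generality of \cite{KVV}: arbitrary modules and an exact remainder in the algebraic part, and all three of its topologies in the analytic part.

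In \cite{KVV} the expansion comes after two chapters that construct a difference-differential calculus and a hierarchy of higher order nc functions. We replace those chapters by one lemma. Its simplest instance is the following. If $Z=X-Y$, then every block row of
\[
T=\begin{bmatrix} Y&Z&&\\ &\ddots&\ddots&\\ &&Y&Z\\ &&&X\end{bmatrix}
\]
adds up to $X$. So a column of identity matrices intertwines $T$ with $X$, and the first block row of $f(T)$ must add up to $f(X)$. This is already Taylor's formula with remainder. It remains to see that the coefficients are multilinear, and that the same coefficients serve in all matrix sizes. Both facts follow from the same argument when the path that indexes $T$ is allowed to branch.

\subsection{NC sets, nc functions, and their coefficients}

Let $\cM$ and $\cN$ be modules over a commutative unital ring $\cR$, and put $\cM_\nc=\coprod_{n\ge1}\cM^{n\times n}$. A \emph{nc set} is a subset $\Omega\subseteq\cM_\nc$ closed under direct sums. We write $\Omega_n=\Omega\cap\cM^{n\times n}$. The set is \emph{right admissible} if, given $X,Y\in\Omega$ and a matrix $H$ over $\cM$ of matching size, some unit $r\in\cR$ satisfies
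$\left[\begin{smallmatrix}X&rH\\0&Y\end{smallmatrix}\right]\in\Omega$.
A \emph{nc function} is a size preserving map $f\colon\Omega\to\cN_\nc$ with
\[
f(X\oplus Y)=f(X)\oplus f(Y),\qquad f(SXS^{-1})=Sf(X)S^{-1}
\]
whenever the arguments lie in $\Omega$ and $S$ is an invertible matrix over $\cR$.

Let $\Omega$ be right admissible. Then $f$ extends to the set $\env$ of matrices similar to elements of $\Omega$, and two standard facts hold (see Appendix \ref{app} for the proofs):
\begin{itemize}
\item[(a)] A block upper triangular matrix with diagonal blocks in $\env$ lies in $\env$.
\item[(b)] If $T,X\in\env$ and $TS=SX$ for a rectangular matrix $S$ over $\cR$, then $f(T)S=Sf(X)$.
\end{itemize}

For $X_0,\dots,X_\ell\in\env$, let $B(X_0,\dots,X_\ell;H_1,\dots,H_\ell)$ be the block bidiagonal matrix with $X_0,\dots,X_\ell$ on the diagonal and $H_1,\dots,H_\ell$ directly above it. Define
\[
\Delta^\ell f(X_0,\dots,X_\ell)(H_1,\dots,H_\ell)
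\]
to be the upper right block of the value of $f$ at this matrix. This is the operator $\Delta_R^\ell$ of \cite{KVV}; see Remark \ref{rem:same}.

Fix a center $Y\in\Omega_s$. Let $Y^{(m)}$ be the direct sum of $m$ copies of $Y$, and put $f_\ell=\Delta^\ell f(Y,\dots,Y)$. We cut matrices of size $sm$ into $s\times s$ blocks and denote by $E_i$ the $i$-th block row of $I_{sm}$. For $H_1,\dots,H_\ell\in\cM^{sm\times sm}$ and $X=Y^{(m)}+Z\in\env$, define two matrices by their block rows:
\begin{align*}
E_{i_0}\big[(H_1\odot\dots\odot H_\ell)f_\ell\big]
&=\sum_{i_1,\dots,i_\ell=1}^m f_\ell\big((H_1)_{i_0i_1},\dots,(H_\ell)_{i_{\ell-1}i_\ell}\big)E_{i_\ell},\\
E_{i_0}R_N(X)
&=\sum_{i_1,\dots,i_N=1}^m\Delta^{N+1}f(Y,\dots,Y,X)(Z_{i_0i_1},\dots,Z_{i_{N-1}i_N},E_{i_N}Z).
\end{align*}
Put $P_\ell(Z)=(Z\odot\dots\odot Z)f_\ell$, so that $P_0(Z)=f(Y)^{(m)}$. In the notation of \cite{KVV},
\[
P_\ell(Z)=Z^{\odot_s\ell}\Delta_R^\ell f(Y,\dots,Y),\qquad
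R_N(X)=Z^{\odot_s(N+1)}\Delta_R^{N+1}f(Y,\dots,Y,X).
\]

\subsection{The main results}

The algebraic part is the Taylor--Taylor (TT) formula \cite[Theorems 4.1 and 4.2]{KVV}.

\begin{thm}\label{thm:TT}
Let $f$ be a nc function on a right admissible nc set $\Omega$. Each map $\Delta^\ell f(X_0,\dots,X_\ell)$ is $\ell$-linear over $\cR$. For all $Y\in\Omega_s$, $m\ge1$, $X=Y^{(m)}+Z\in\Omega_{sm}$, and $N\ge0$,
\begin{equation}\label{eq:TT}
f(X)=\sum_{\ell=0}^NP_\ell(Z)+R_N(X).
\end{equation}
\end{thm}

For the analytic part, let $\cV$ be a complex vector space and $\cW$ a complex Banach space. Give each $\cW^{n\times n}$ a norm that induces the product topology, as every admissible system of matrix norms in the sense of \cite{KVV} does.

A set $\Omega\subseteq\cV_\nc$ is \emph{finitely open} if it meets every finite-dimensional subspace of every $\cV^{n\times n}$ in an open subset. A finitely open nc set is right admissible, since any small $r\neq0$ will do. A function $f$ on it is \emph{locally bounded on slices} if $f(A+tH)$ is bounded for $t$ near $0$, for each $A\in\Omega_n$ and $H\in\cV^{n\times n}$.

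Given the center $Y$, a set $G\subseteq\Omega$, and $r>0$, put
\[
G[r]=\{Y^{(m)}+Z\colon m\ge1,\ Y^{(m)}+tZ\in G\text{ for all complex $t$ with }|t|\le r\}.
\]
This set is \emph{complete circular}, that is, stable under $Z\mapsto tZ$ for $|t|\le1$. The largest complete circular subset of $\Omega$ is $\Omega[1]$. The TT series $\sum_\ell P_\ell(Z)$ converges \emph{normally} on a set if $\sum_\ell\sup\|P_\ell(Z)\|<\infty$, the suprema being taken over all points $Y^{(m)}+Z$ of the set, of all sizes.

\begin{thm}\label{thm:conv}
Let $\Omega\subseteq\cV_\nc$ be a finitely open nc set, let $f\colon\Omega\to\cW_\nc$ be a nc function that is locally bounded on slices, and let $Y\in\Omega_s$.
\begin{enumerate}
\item $f$ is holomorphic along every complex line, and
\[
\frac1{\ell!}\frac{d^\ell}{dt^\ell}f(Y^{(m)}+tZ)\Big|_{t=0}=P_\ell(Z).
\]
\item The set $\Omega[1]$ is finitely open. On it, $f(Y^{(m)}+Z)=\sum_{\ell=0}^\infty P_\ell(Z)$, with absolute convergence.
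\item If $\|f\|\le M$ on $G\subseteq\Omega$, then $\|P_\ell(Z)\|\le Mr^{-\ell}$ on $G[r]$. Hence the series converges normally to $f$ on $G[r]$ for every $r>1$.
\item For every finite-dimensional subspace $\cU\subseteq\cV^{n\times n}$, $f$ is holomorphic on $\cU\cap\Omega$. Every compact subset of $\cU\cap\Omega[1]$ lies in a finitely open complete circular subset of $\Omega[1]$ on which the series converges normally.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:balls}
Suppose in addition that the spaces $\cV^{n\times n}$ are normed, and that $\|f\|\le M$ on a ball $\{Y^{(m)}+Z\colon\|Z\|<\delta\}\subseteq\Omega_{sm}$. Then the TT series converges normally on every smaller concentric ball, and $f$ is continuous and Fr\'echet differentiable at $Y^{(m)}$. If $M$ and $\delta$ do not depend on $m$, all of this holds uniformly in $m$.
\end{cor}

Thus locally bounded nc functions are analytic, and uniformly locally bounded nc functions are uniformly analytic. For a complete circular set $\Upsilon$, the set $\Upsilon[1+\epsilon]$ is the set $\Upsilon_\epsilon$ of \cite{KVV}. So these two statements contain \cite[Theorems 7.2, 7.4, 7.8, and 7.21]{KVV}, which treat the finitely open, the norm, and the uniformly-open topologies.

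\subsection{An overview}

Section \ref{sec:tree} proves the lemma. Section \ref{sec:TT} deduces Theorem \ref{thm:TT}, and also the characterization of nc polynomials from \cite[Chapter 6]{KVV}. Section \ref{sec:conv} proves Theorem \ref{thm:conv} and its companion for matrix circular sets. A comparison with earlier proofs follows at the end.

We use only two outside results. One is Baire's theorem: if countably many closed sets cover $\mathbb{C}^k$, one of them contains a ball. The other is Cauchy's theorem in one variable \cite[Chapter III]{HP}: if a Banach space valued function $g$ is complex differentiable on a neighborhood of the disk $|t|\le r$, then its Taylor series at $0$ converges absolutely to $g$ on that disk, and the $\ell$-th coefficient has norm at most $r^{-\ell}\max_{|t|\le r}\|g(t)\|$.

\section{NC functions on tree matrices}\label{sec:tree}

Consider a finite tree with root $o$. Let each vertex $v$ carry a matrix $X_v\in\env_{n_v}$. Let the edge from $v$ to a child $u$ carry a matrix $H_u\in\cM^{n_v\times n_u}$. If $o=v_0,v_1,\dots,v_\ell=v$ is the path from the root to $v$, put
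\[
D_v=\Delta^\ell f(X_{v_0},\dots,X_{v_\ell})(H_{v_1},\dots,H_{v_\ell}).
\]

\begin{lem}\label{lem:tree}
Suppose that $X\in\env_n$ and matrices $S_v\in\cR^{n_v\times n}$ satisfy
\begin{equation}\label{eq:local}
S_vX=X_vS_v+\sum_{u\text{ a child of }v}H_uS_u
\end{equation}
at every vertex $v$. Then
\begin{equation}\label{eq:tree}
S_of(X)=\sum_vD_vS_v.
\end{equation}
\end{lem}

\begin{proof}
Order the vertices so that parents precede their children. Let $T$ be the block matrix with $X_v$ in position $(v,v)$, with $H_u$ in position $(v,u)$ when $u$ is a child of $v$, and with zeros elsewhere. We call it a \emph{tree matrix}. By (a), $T\in\env$.

Fix a vertex $v$, with path $v_0,\dots,v_\ell$, and let $J$ consist of the block columns $v_0,\dots,v_\ell$ of the identity matrix. Column $u$ of $T$ is supported on $u$ and its parent. Therefore
\[
TJ=JB,\qquad\text{where }B=B(X_{v_0},\dots,X_{v_\ell};H_{v_1},\dots,H_{v_\ell}).
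\]
By (b), $f(T)J=Jf(B)$. The upper right block of this equality reads $f(T)_{ov}=D_v$.

Let $S$ be the block column with entries $S_v$. Condition \eqref{eq:local} says that $SX=TS$. By (b), $Sf(X)=f(T)S$, and row $o$ of this equality is \eqref{eq:tree}.
\end{proof}

\section{The Taylor--Taylor formula}\label{sec:TT}

\begin{proof}[Proof of Theorem \ref{thm:TT}]
We prove the theorem on $\env$ by applying Lemma \ref{lem:tree} to two trees.

\emph{Multilinearity.} Let $X=B(X_0,\dots,X_\ell;H_1,\dots,H_\ell)$, where $H_j=aH'+bH''$ with $a,b\in\cR$. The corresponding block rows $F_0,\dots,F_\ell$ of the identity matrix satisfy
\[
F_kX=X_kF_k+H_{k+1}F_{k+1}\quad(k<\ell),\qquad F_\ell X=X_\ell F_\ell.
\]
Take the path $0,1,\dots,\ell$, carrying the matrices $X_k$ and $H_k$, and replace its tail $j,\dots,\ell$ by two copies. Attach the copies to the vertex $j-1$ by edges carrying $H'$ and $H''$. Let $S_k$ be $F_k$ for $k<j$, $aF_k$ on the first copy, and $bF_k$ on the second copy. Then \eqref{eq:local} holds, and the last block of \eqref{eq:tree} is
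\begin{multline*}
\Delta^\ell f(X_0,\dots,X_\ell)(\dots,aH'+bH'',\dots)\\
=a\,\Delta^\ell f(X_0,\dots,X_\ell)(\dots,H',\dots)+b\,\Delta^\ell f(X_0,\dots,X_\ell)(\dots,H'',\dots).
\end{multline*}

\emph{The expansion.} Let $X=Y^{(m)}+Z$. Then
\begin{equation}\label{eq:rows}
E_iX=YE_i+\sum_{j=1}^mZ_{ij}E_j=YE_i+(E_iZ)I_{sm}.
\end{equation}
Fix $i_0$, and take the tree of all sequences $(i_0,\dots,i_\ell)$ in $\{1,\dots,m\}$ with $0\le\ell\le N$, a child being obtained by appending one index. The vertex $v=(i_0,\dots,i_\ell)$ carries $Y$, the edge into it carries $Z_{i_{\ell-1}i_\ell}$, and $S_v=E_{i_\ell}$. Give each vertex $(i_0,\dots,i_N)$ one extra child $u$. This leaf carries $X$, the edge into it carries $E_{i_N}Z$, and $S_u=I_{sm}$.

Condition \eqref{eq:local} is trivial at the leaves, and at all other vertices it is \eqref{eq:rows}. In \eqref{eq:tree}, the vertices of depth $\ell\le N$ contribute $E_{i_0}P_\ell(Z)$ and the leaves contribute $E_{i_0}R_N(X)$. So \eqref{eq:tree} is block row $i_0$ of \eqref{eq:TT}.
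\end{proof}

Replace $Z$ by $tZ$ with $t\in\cR$. When $Y^{(m)}+tZ\in\Omega$, multilinearity gives
\begin{equation}\label{eq:slice}
f(Y^{(m)}+tZ)=\sum_{\ell=0}^Nt^\ell P_\ell(Z)+t^{N+1}Q_N(t).
\end{equation}
Each block row of $Q_N(t)$ is a finite sum of upper right blocks of matrices $f(A+tH)$, where
\[
A=B(Y,\dots,Y,Y^{(m)};Z_{i_0i_1},\dots,Z_{i_{N-1}i_N},E_{i_N}Z)\in\env,\qquad H=0\oplus Z.
\]
Neither $A$ nor $H$ depends on $t$, so $Q_N$ inherits the behavior of $f$ along lines. A first consequence is \cite[Theorems 6.1 and 6.8]{KVV}.

\begin{cor}
Let $\cR$ be an infinite field and $f$ a nc function on $\cM_\nc$. If all the functions $t\mapsto f(A+tH)$ are polynomials of degree at most $L$, then $f$ is the nc polynomial $\sum_{\ell=0}^LP_\ell$ with center $Y=0\in\cM$.
\end{cor}

\begin{proof}
Take $N=L$ in \eqref{eq:slice}. Then $Q_L$ is a polynomial, and comparing degrees shows that it vanishes. Set $t=1$.
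\end{proof}

The next identity is needed only in Section \ref{subsec:matrix}.

\begin{cor}\label{cor:ampl}
$\Delta^\ell f(Y^{(m)},\dots,Y^{(m)})(H_1,\dots,H_\ell)=(H_1\odot\dots\odot H_\ell)f_\ell$.
\end{cor}

\begin{proof}
Apply \eqref{eq:TT} with $N=\ell$ to $X=B(Y^{(m)},\dots,Y^{(m)};H_1,\dots,H_\ell)$. The indices of its $s\times s$ blocks form $\ell+1$ groups of $m$, and $Z_{ij}=0$ unless $j$ lies in the group following that of $i$. By multilinearity, only sequences that advance by one group at each step contribute. Such a sequence reaches the last group after exactly $\ell$ steps, and there $E_{i_\ell}Z=0$. So the remainder vanishes, and the upper right $sm\times sm$ block of $f(X)$ is that of $P_\ell(Z)$, which is $(H_1\odot\dots\odot H_\ell)f_\ell$.
\end{proof}

\begin{rem}\label{rem:same}
In \cite{KVV}, $\Delta_R^{\ell+1}f$ is defined recursively. One evaluates $\Delta_R^\ell f$ with last point $\left[\begin{smallmatrix}X_\ell&rH_{\ell+1}\\0&X_{\ell+1}\end{smallmatrix}\right]\in\Omega$ and, if $\ell\ge1$, last direction $[H_\ell\ \ 0]$. One then keeps the upper right block and divides by the unit $r$. This merely regroups the blocks of our bidiagonal matrix, and $r$ cancels by linearity. Hence $\Delta_R^\ell f=\Delta^\ell f$ by induction on $\ell$.
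\end{rem}

\section{Analyticity and convergence of the TT series}\label{sec:conv}

\subsection{Complete circular sets}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
(1) The extension of $f$ to $\env$ is locally bounded on slices, because $f(SAS^{-1}+tH)=Sf(A+tS^{-1}HS)S^{-1}$. Hence the remainder in \eqref{eq:slice} is $O(|t|^{N+1})$ as $t\to0$. The case $N=m=1$, with an arbitrary point of $\Omega$ as center, shows that $f$ is complex differentiable along every line at every point. So $g(t)=f(Y^{(m)}+tZ)$ is holomorphic on the open set where it is defined. By \eqref{eq:slice} for general $N$, its Taylor coefficients at $0$ are the $P_\ell(Z)$.

(2), (3) The expansion and the estimate are Cauchy's theorem for $g$ on the disks $|t|\le1$ and $|t|\le r$. Moreover, $G[r]$ is finitely open whenever $G$ is. It suffices to check this in finite-dimensional subspaces containing $Y^{(m)}$, and there it follows from the compactness of the disk $|t|\le r$.

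(4) For the first claim, take any point $Y\in\cU\cap\Omega$ as center, with $m=1$. By multilinearity, $P_\ell$ is a homogeneous polynomial of degree $\ell$ on $\cU$, and in particular continuous. By (1), each series $\sum_\ell t^\ell P_\ell(Z)$ has a positive radius of convergence. So the closed sets
\[
\{Z\in\cU\colon\|P_\ell(Z)\|\le k^\ell\text{ for all }\ell\ge1\},\qquad k=1,2,\dots,
\]
cover $\cU$. By Baire's theorem one of them contains $Z_0+D$, where $D$ is a Euclidean ball about $0$ in $\cU$. Since $P_\ell(Z)$ is the coefficient of $t^\ell$ in $P_\ell(Z_0+tZ)$, Cauchy's estimate gives $\|P_\ell\|\le k^\ell$ on $D$. Thus $\sum_\ell P_\ell$ converges uniformly on $(2k)^{-1}D$. By (2), $f|_{\cU\cap\Omega}$ is a uniform limit of polynomials near $Y$, so it is continuous and holomorphic there.

Now return to the given center, and let $K\subseteq\cU\cap\Omega[1]$ be compact, with $n=sm$. We may enlarge $\cU$ to contain $Y^{(m)}$. For some $r>1$, the compact set
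\[
\{Y^{(m)}+tZ\colon Y^{(m)}+Z\in K,\ |t|\le r\}
\]
still lies in $\cU\cap\Omega$. By continuity, $\|f\|<M$ on it for some $M$, and the set $G=\{X\in\Omega_n\colon\|f(X)\|<M\}$ is finitely open. Then $K\subseteq G[r]\subseteq\Omega[1]$, and by (3) the set $G[r]$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:balls}]
Put $q=\|Z\|/\delta$. Theorem \ref{thm:conv}(3), with $G$ the given ball and $r\uparrow1/q$, gives $\|P_\ell(Z)\|\le Mq^\ell$. This proves normal convergence on smaller balls and boundedness of the linear map $P_1$. For $q<1$ it also gives
\[
\|f(Y^{(m)}+Z)-f(Y^{(m)})-P_1(Z)\|\le\frac{Mq^2}{1-q}.
\]
These bounds involve only $M$ and $\delta$.
\end{proof}

\subsection{Matrix circular sets}\label{subsec:matrix}

There is a second version of the uniform convergence theorem, \cite[Theorem 7.23]{KVV}, which holds over $\mathbb{R}$ as well as over $\mathbb{C}$. We include it for completeness; the choice of test matrices is taken from \cite{KVV}.

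Let $\cW$ be an operator space, so that the norm of a block is at most the norm of the whole matrix. A nc set $\Upsilon$ containing $Y$ is \emph{matrix circular} about $Y$ if, together with $Y^{(m)}+Z$, it contains $Y^{(m)}+(U\otimes I_s)Z(V\otimes I_s)$ for all unitary $m\times m$ matrices $U$ and $V$.

\begin{thm}\label{thm:matrix}
Let $f\colon\Omega\to\cW_\nc$ be a nc function on a finitely open nc set, and let $\|f\|\le M$ on a nc set $\Upsilon\subseteq\Omega$ that is matrix circular about $Y$. For every $r>1$, the TT series converges normally to $f$ on the set of all $X=Y^{(m)}+Z\in\Omega$ with $Y^{(m)}+rZ\in\Upsilon$.
\end{thm}

\begin{proof}
Write $C=Y^{(m)}$. Being a nc set, $\Upsilon$ contains $C^{(\ell+1)}+(0\oplus rZ\oplus\dots\oplus rZ)$. Permuting the block rows of the second summand cyclically, we get
\[
B(C,\dots,C;rZ,\dots,rZ)\in\Upsilon.
\]
By Corollary \ref{cor:ampl}, $\|P_\ell(Z)\|\le Mr^{-\ell}$.

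Now take $\ell=N+1$. After the permutation, the last two block rows of the second summand are $(0,\dots,0,rZ)$ and zero. A plane rotation turns them into $(0,\dots,0,\sqrt{r^2-1}\,Z)$ and $(0,\dots,0,Z)$. Hence
\[
B(C,\dots,C,X;rZ,\dots,rZ,\sqrt{r^2-1}\,Z)\in\Upsilon.
\]
By \eqref{eq:TT} with center $C$ and by Corollary \ref{cor:ampl},
\[
\Big\|f(X)-\sum_{\ell=0}^NP_\ell(Z)\Big\|=\|\Delta^{N+1}f(C,\dots,C,X)(Z,\dots,Z)\|\le\frac{M}{r^N\sqrt{r^2-1}}.\qedhere
\]
\end{proof}

\section*{Earlier work on the expansion}

The theorems above are due to Kaliuzhnyi-Verbovetskyi and Vinnikov, who built on the work of J.~L. Taylor \cite{T1,T2}. The contribution of this note is Lemma \ref{lem:tree} and the proof of Theorem \ref{thm:TT} that it gives. For a tree with two vertices and a leaf carrying $X$, the lemma reduces to the first order difference formula of Taylor, \cite[Theorem 2.11]{KVV}.

The proof in \cite{KVV} is the only earlier one we know in full generality. It iterates the first order formula. To do so it defines nc functions of every order $k$, shows that $\Delta_R$ takes order $k$ to order $k+1$, and proves direct sum rules, difference formulae, and a bidiagonal evaluation formula in every order. None of these steps is needed here. Our passage from \eqref{eq:slice} to parts (1)--(3) of Theorem \ref{thm:conv} follows \cite{KVV}. For part (4), \cite{KVV} invokes Hartogs' theorem and \cite[Theorem 26.3.8]{HP}. We use instead a Baire category argument of a kind classical in infinite-dimensional holomorphy; compare \cite[Chapter XXVI]{HP}.

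Analyticity alone, without the nc expansion, has short proofs by $2\times2$ block matrices. See Helton--Klep--McCullough \cite{HKM1} for continuous functions and Agler--McCarthy \cite{AM} for locally bounded ones. The expansion of a function already known to be analytic has several other proofs. Voiculescu \cite[Section 13]{V} treats the center $0$. Klep and \v{S}penko \cite{KS} treat scalar and matrix centers in finitely many variables, using the invariant theory of matrices and the absence of trace identities of low degree. Augat and McCarthy \cite{AuM}, working with Hilbert space operators, take the corner of a bidiagonal evaluation as the definition of $\Delta^\ell f$, as we do.

The closest argument to ours is that of Helton--Klep--McCullough \cite[Section 2]{HKM2}, for analytic maps of finitely many complex variables about $0$. They split the map into homogeneous parts and make the argument nilpotent by tensoring with a Jordan block. They then dilate it to the truncated creation operators on Fock space, and remove the Jordan block by a limit. The truncated creation operators form, up to transposition, a tree matrix with zero diagonal. Putting $Y$ at the inner vertices and $X$ itself at the leaves makes the intertwining exact for every $X$. This removes the need for nilpotence, homogeneous parts, and limits, and it yields the remainder and matrix centers over any commutative ring.

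Finally, the tree in the proof of \eqref{eq:TT} is the familiar unfolding of a directed graph into its tree of walks. Formulae that express a function of a single triangular matrix through divided differences along paths go back at least to Opitz \cite{O} and Davis \cite{D}.

\appendix
\section{Extension by similarity}\label{app}

The following facts are standard; see \cite[Proposition 2.1 and Appendix A]{KVV}, the appendix being joint work with S.~Biswas.

\begin{prop}
A nc function $f$ on a right admissible nc set $\Omega$ extends to a nc function on $\env$, and \textup{(a)} and \textup{(b)} hold.
\end{prop}

\begin{proof}
For $X\in\Omega$ and invertible $S$, set $f(SXS^{-1})=Sf(X)S^{-1}$. This is well defined: if $SXS^{-1}=UX'U^{-1}$ with $X'\in\Omega$, then $U^{-1}S$ conjugates $X$ to $X'$, and hence $f(X)$ to $f(X')$. The extension respects similarities by construction. A direct sum of similarities is a similarity, so $\env$ is a nc set and the extension respects direct sums.

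For (a), by induction it suffices to treat two diagonal blocks $SXS^{-1}$ and $UX'U^{-1}$, with $X,X'\in\Omega$, and an upper right block $H$. Choose a unit $r$ with
\[
\begin{bmatrix}X&rS^{-1}HU\\0&X'\end{bmatrix}\in\Omega,
\]
and conjugate this matrix by $r^{-1}S\oplus U$.

For (b), if $TS=SX$, then the invertible matrix $\left[\begin{smallmatrix}I&S\\0&I\end{smallmatrix}\right]$ commutes with $T\oplus X$. It therefore commutes with $f(T)\oplus f(X)$, which means that $f(T)S=Sf(X)$.
\end{proof}

\end{document}
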